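\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The sharp remainder in the certainty principle for coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A signal concentrated in a region $D$ of the phase plane $\Phi$ should be
determined by about $|D|$ numbers, where $|D|$ is the area. Landau and Pollak
\cite{LP} proved a statement of this kind for a rectangle. For other regions
one usually counts eigenvalues of the localization operators of Daubechies
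\cite{Da}; see Kulikov \cite{Ku} and Marceca, Romero, Speckbacher and Valentini
\cite{MRSV} for recent estimates. The approximating functions are then
eigenfunctions, which depend on $D$ and are seldom known. One can instead
truncate a frame of coherent states
\[
\e_{\lambda}(x)=2^{1/4}\exp\left(-\pi(x-p)^{2}+2\pi\imath\theta x\right),
\quad\lambda=(p,\theta)\in\Phi ,
\]
see \cite{DV,CI}. But such a frame has density greater than one, so the number
of terms exceeds $|D|$ by a fixed factor.

Palamodov \cite{Pa} found a way to work at density one. Let
$\Lambda=\mathbb{Z}^{2}$ and $\sharp=(1/2,1/2)$. He calls the points of
$\Lambda+\sharp$ \textit{sharp}, and adds them to $\Lambda$ only in a boundary
layer. For a bounded set $K$ with open $r$-neighborhood $D$, put
\begin{equation}
X=\left(\Lambda\cap D\right)\cup\left((\Lambda+\sharp)\cap(D\setminus K)\right)
\label{X}
\end{equation}
and
\[
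\tau_{D}(f)^{2}=\int_{\Phi\setminus D}|\langle f|\e_{\lambda}\rangle|^{2}\dd\lambda,
\qquad
\|f\|_{\delta}^{2}=\int_{\Phi}(|\lambda|^{\delta}+1)
|\langle f|\e_{\lambda}\rangle|^{2}\dd\lambda .
\]
His certainty theorem states that for $\delta>1$ and $r\geq r_0$ the
$L_2$-distance from $f$ to the span of $\e_{\lambda}$, $\lambda\in X$, is at
most
\[
\tau_{D}(f)+C_{\delta}r^{\delta}\exp(-r/e)\|f\|_{\delta},
\]
uniformly over bounded domains $K$. He remarks that the last term might be
made sharper. We know of no later improvement.

We determine the true rate of this term for every $\delta\geq0$. The factor
$C_{\delta}r^{\delta}\exp(-r/e)$ can be replaced by
\begin{equation}
\exp\left(-\pi\kappa(\delta)r^{2}+Cr\right),\qquad
\kappa(\delta)=\min\{2\delta,\ \log4-1\}, \label{rate}
\end{equation}
with an absolute constant $C$ (Theorem \ref{main}). For no $\delta$ can the
number $\kappa(\delta)$ be increased (Corollary \ref{exact}). Thus the
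certainty principle holds exactly when $\delta>0$, and accuracy $\epsilon$
requires a layer of width of order $\sqrt{\log(1/\epsilon)}$ in place of
$\log(1/\epsilon)$. For $\delta\geq\log2-1/2=0.193\ldots$, and so in the whole
range of \cite{Pa}, the best factor is $(e/4)^{\pi r^{2}+O(r)}$. The two
branches of $\kappa$ come from two extremal sets $K$, a small disc and a very
large one.

For $f$ which is merely in $L_{2}$ we find the sharp dependence of the
remainder on $|D|$. We then remove this dependence by adding some sharp points
inside $K$ (Theorem \ref{ltwo}). The result is the bound
$\tau_{D}(f)+(e/4)^{\pi r^{2}}e^{Cr}\|f\|$ for all $f\in L_{2}$ and all bounded
$K$, with the number of sharp points multiplied by at most an absolute
constant. Throughout, we approximate by orthogonal projection. We do not
estimate the coefficients, nor do we determine the term $O(r)$ in the exponent.

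The proofs use duality. A function orthogonal to all $\e_{\lambda}$,
$\lambda\in X$, has Gabor transform of size $e^{-u}$, where $u$ solves a
smoothed obstacle problem of the kind known as partial balayage \cite{GS}. To
see this we spread the zeros over area and integrate a Laplacian, a method of
Berndtsson and Ortega-Cerd\`{a} \cite{BO}; see also \cite{BHKM}. The main work
consists of three lower bounds for $u$ which hold for arbitrary $K$ (Sections 3
and 4). A direct use of the Cauchy--Schwarz inequality would give only half of
the exponent $\log4-1$. The other half is recovered by a deformation of the
scalar product, in the spirit of Sj\"{o}strand's contours \cite{Sj}.

\section{Gabor transform and its zeros}

The letters $C,c$ denote positive absolute constants, and $r$ is larger than an
absolute constant unless stated otherwise. We write $\|\cdot\|$ for the
$L_2$-norm, $B(z,s)$ for an open disc and $S(s)$ for the open $s$-neighborhood
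of a set $S$. The space of $f$ with $\|f\|_{\delta}<\infty$ is $H^{\delta}$.
Integrals over plane sets are taken with respect to area, and Laplacians in the
sense of distributions.

Identify $(p,\theta)$ with $z=p-\imath\theta$ and put
$Vf(z)=|\langle f|\e_{z}\rangle|$. The Bargmann transform $\B$ maps
$L_{2}=L_{2}(\mathbb{R})$ unitarily onto the space of entire functions that are
square integrable with the weight $e^{-\pi|z|^{2}}$, and
\[
Vf(z)=|\B f(z)|e^{-\pi|z|^{2}/2},\qquad
|\langle\e_{z}|\e_{w}\rangle|=e^{-\pi|z-w|^{2}/2},
\]
see \cite[Section 3.4]{Gr}. The Weierstrass function $\sigma$ of $\Lambda$
satisfies $|\sigma(z)|e^{-\pi|z|^{2}/2}\asymp\dist(z,\Lambda)$, see
\cite[Chapter 1]{Zh}. If $T\geq0$ is continuous and $\Delta\log T\geq-4\pi$,
then $T(w)e^{\pi|w-z|^{2}}$ is subharmonic in $w$. Hence
\begin{equation}
T(z)\leq C\int_{B(z,1)}T. \label{mean}
\end{equation}
This applies to $T=(Vf)^{2}$.

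For a finite set $X\subset\Lambda\cup(\Lambda+\sharp)$ let $n_{X}$ be the sum of
the indicators of the squares $x+[-1/2,1/2)^{2}$, $x\in X$. Set
\[
\ell_{X}(z)=\sum_{x\in X}\log|z-x|-\int\log|z-\zeta|\,n_{X}(\zeta)\,\dd\zeta .
\]

\begin{lemma}
\label{zeros}We have $e^{\ell_{X}(z)}\asymp\min\{1,\dist(z,X)\}$ with absolute
constants. If $\|h\|=1$ and $\B h$ vanishes on $X$, then the continuous
function $\tilde{V}=e^{-\ell_{X}}Vh$ satisfies
\[
Vh\leq C\tilde{V},\qquad\int_{\Phi}\tilde{V}^{2}\leq C,\qquad
\Delta\log\tilde{V}\geq2\pi(n_{X}-1).
\]
\end{lemma}

\textsc{Proof.} The integrals of $\zeta,\zeta^{2},\zeta^{3}$ over the centered
square vanish. So the contribution of $x$ to $\ell_{X}(z)$ is $O(|z-x|^{-4})$
for $|z-x|\geq1$, and it is $\log|z-x|+O(1)$ otherwise. Since $X$ is separated,
summation gives the first claim. For $x\in X$ and $|z-x|<1/4$, apply the Schwarz
lemma to $\B h(z)e^{-\pi z\bar{x}}$ and use (\ref{mean}). This gives
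$\tilde{V}(z)^{2}\leq C\int_{B(x,2)}(Vh)^{2}$. Elsewhere $\tilde{V}\leq CVh$,
and the integral bound follows. The last inequality holds because
$\B h(z)/\prod_{X}(z-x)$ is entire. $\blacktriangleright$

\section{The weight}

Fix a nonempty bounded set $K$, let $D=K(r)$ and let $X$ be as in (\ref{X}). Put
\[
d=\dist(\cdot,K),\quad K_{+}=\{d\leq2\},\quad\Gamma=\partial K_{+},\quad
\rho=r-3,
\]
\[
d_{+}=\dist(\cdot,K_{+})=(d-2)_{+},\qquad
d_{-}=\dist(\cdot,\Phi\setminus K_{+}).
\]
Let $\mu_{s}$ be the indicator of $\{0<d_{+}<s\}$, and let
$\nu_{t}=1_{\{d_{+}<\rho\}}+t\mu_{\rho}$ for $0\leq t\leq1$. Each point of a
unit square is at distance less than $1$ from its center. Therefore
\begin{equation}
n_{X}\geq\nu_{1}+1_{A},\qquad A=\{1<d<2\}. \label{nX}
\end{equation}

\textbf{Definition.} A \textit{potential} is a bounded Lipschitz function
$q\geq0$ on $\Phi$ with positive lower limit at infinity.

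For a potential $q$ the quadratic form of $-\Delta+q$ is coercive on the Sobolev
space $W_{2}^{1}(\Phi)$, by the Poincar\'{e} inequality. So the operator
$G_{q}=(-\Delta+q)^{-1}$ is defined on $W_{2}^{-1}$ and maps $L_{2}(\Phi)$ onto
$W_{2}^{2}$. By the maximum principle it preserves positivity, and on
nonnegative functions it decreases as $q$ increases.

Fix a smooth concave function $\beta$ on $\mathbb{R}$ which vanishes at $0$, is
linear on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Consider the equation
\begin{equation}
\Delta u_{t}=2\pi\left(\beta(u_{t})-\nu_{t}\right). \label{pde}
\end{equation}

\begin{lemma}
\label{exist}Equation (\ref{pde}) has a unique real solution
$u_{t}\in W_{2}^{2}(\Phi)$. It is Lipschitz and tends to $0$ at infinity, and
$t\mapsto u_{t}\in W_{2}^{2}$ is smooth. If $v$ is continuous, tends to $0$ at
infinity and satisfies $\Delta v\geq2\pi(\beta(v)-\nu_{t})$, then $v\leq u_{t}$.
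\end{lemma}

\textsc{Proof.} The primitive $\hat{\beta}(s)=\int_{0}^{s}\beta$ satisfies
$2\hat{\beta}(s)\geq\min\{s^{2},|s|\}$. The Poincar\'{e} inequality on a disc
$Q\supset D$ with $|Q|\geq8|D|$ gives, for $v\in W_{2}^{1}$,
\[
\left|\int\nu_{t}v\right|\leq\frac{1}{4}\int_{Q}|v|+C_{Q}\|\nabla v\|
\leq\frac{1}{2}\int\hat{\beta}(v)+C_{Q}'(1+\|\nabla v\|).
\]
Hence $\|\nabla v\|$ and $\int\hat{\beta}(v)$ are bounded on each sublevel set
of the convex functional $\int(|\nabla v|^{2}/4\pi+\hat{\beta}(v)-\nu_{t}v)$.
So is $\|v\|$, by Nash's inequality applied to $(|v|-1)_{+}$. A minimizer
therefore exists and solves (\ref{pde}). It lies in $W_{2}^{2}$, so it is
continuous and tends to $0$. Its Laplacian is then bounded, and so is its
gradient.

For $v$ as in the last statement, $v-u_{t}$ is subharmonic where it is positive
and tends to $0$ at infinity. This proves the comparison and the uniqueness.
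The linearization of (\ref{pde}) is $-\Delta+q$ with the potential
$q=2\pi\beta'(u_{t})$, so the implicit function theorem gives smoothness in $t$.
$\blacktriangleright$

Our weight is $u=u_{1}$. We first compare it with the radial model
\[
\psi_{t}(s)=\pi\int_{s}^{\infty}
\min\left\{ty^{2},\left((1+t)\rho^{2}-y^{2}\right)_{+}\right\}\frac{\dd y}{y},
\qquad\psi=\psi_{1}.
\]
The function $\psi_{t}(|z|)$ is of class $C^{1}$. Its Laplacian is $-2\pi t$ for
$|z|<\rho$ and $2\pi$ for $\rho<|z|<\rho\sqrt{1+t}$, and the function vanishes
for larger $|z|$. Integration gives
\begin{equation}
\psi_{t}(\rho)=\frac{\pi\rho^{2}}{2}\left((1+t)\log(1+t)-t\right)
\geq\frac{\pi\rho^{2}t^{2}}{8}. \label{psit}
\end{equation}
It also gives $\psi(s)\geq\pi\rho^{2}\log2-\pi s^{2}/2$, with equality for
$s\leq\rho$.

\begin{proposition}
\label{one}We have $u_{t}\geq\psi_{t}(d_{+})\geq0$. In particular,
\begin{equation}
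u(w)\geq\pi\rho^{2}\log2-\frac{\pi}{2}|w-k|^{2},\qquad k\in K_{+},\ w\in\Phi.
\label{onept}
\end{equation}
\end{proposition}

\textsc{Proof.} The function $v=\psi_{t}(d_{+})$ is the supremum of
$\psi_{t}(|\cdot-k|)$ over $k\in K_{+}$. So $\Delta v\geq-2\pi t$ everywhere,
and the singular part of $\Delta v$ is nonnegative. In the set
$\{\rho<d_{+}<\rho\sqrt{1+t}\}$ the supremum can be restricted locally to
functions with Laplacian $2\pi$, so $\Delta v\geq2\pi$ there. Finally, $v$ is
constant in $\{d<2\}$ and zero in $\{d_{+}>\rho\sqrt{1+t}\}$. The positive level
sets of $d$ have zero area and $\beta\leq1$. Thus
$\Delta v\geq2\pi(\beta(v)-\nu_{t})$, and Lemma \ref{exist} applies.
$\blacktriangleright$

Between two points of $K_{+}$ the weight is larger than (\ref{onept}) shows. We
need this for nonconvex $K$. Write
\[
J(z,w)=u(w)-\frac{\pi}{2}|z-w|^{2}.
\]

\begin{proposition}
\label{two}Let $k_{1},k_{2}\in K_{+}$ be at distance at most $r$ from $z$. For
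each $w$ on the segment from $(z+k_{1})/2$ to $(z+k_{2})/2$ we have
\begin{equation}
J(z,w)\geq\pi\left(\log2-1/4\right)r^{2}-Cr. \label{twopt}
\end{equation}
\end{proposition}

\textsc{Proof.} For $k_{1}=k_{2}$ use (\ref{onept}). Otherwise choose Cartesian
coordinates $(x,y)$ in which $k_{1,2}=(0,\pm s)$, $s>0$, and $z=(x_{0},y_{0})$.
Then $x_{0}^{2}+s^{2}\leq r^{2}$. Let $R=(x^{2}+(s-|y|)^{2})^{1/2}$ be the
distance to $\{k_{1},k_{2}\}$, and put
\[
\xi=x-\frac{x_{0}}{2},\quad\eta=\frac{s}{2}-|y|,\quad
\gamma=\frac{\eta}{s}\left(\frac{s^{2}}{4}+\eta^{2}-3\xi^{2}\right),\quad
\vartheta=3-\frac{2r^{2}}{\rho^{2}}.
\]
Note that $1-C/r\leq\vartheta\leq\rho^{2}/r^{2}$. We claim that
\[
U=\psi(R)+\pi\vartheta\gamma\leq u\quad\text{in}\quad
\Omega=\{\eta>0,\ \gamma>0\}.
\]

On $\partial\Omega$ we have $\gamma=0$, so $U\leq u$ by Proposition \ref{one}.
In $\Omega$ we have $\gamma\leq(s/2+\eta)^{2}/2$ and
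$\sqrt{\vartheta}(s/2+\eta)\leq\min\{R,\rho\}$. This gives $U\leq\psi(0)$, and
hence $U\leq u$ on $\Omega\cap K_{+}$. By the maximum principle it remains to
check that $\Delta U\geq\Delta u$ in $\Omega\setminus K_{+}$.

In $\Omega$ we have $\xi^{2}\leq s^{2}/6$, and so
\[
R^{2}\leq x^{2}+s^{2}\leq r^{2}+\left(\xi+\frac{x_{0}}{2}\right)^{2}-x_{0}^{2}
\leq r^{2}+\frac{4}{3}\xi^{2}\leq\frac{11}{9}r^{2}<2\rho^{2}.
\]
Off the axis $y=0$ the function $\gamma$ is harmonic. Thus
$\Delta U=2\pi(1-2\cdot1_{\{R<\rho\}})$ there, and this is at least $\Delta u$
outside $K_{+}$. On the axis we use $2/t-1\geq3-2t$ with $t=R^2/\rho^2$ to get
\begin{align*}
\frac{\partial_{y}U(x,0+)}{\pi s}
&=\min\left\{1,\frac{2\rho^{2}}{R^{2}}-1\right\}
-\vartheta\left(1-\frac{3\xi^{2}}{s^{2}}\right)\\
&\geq\xi^{2}\left(\frac{3\vartheta}{r^{2}}-\frac{8}{3\rho^{2}}\right)\geq0 .
\end{align*}
Since $U$ is even in $y$, the axis contributes a nonnegative measure to
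$\Delta U$. The claim follows.

Our segment lies on the line $\xi=0$, where $\gamma\geq\eta^{2}$ for $\eta>0$.
The claim and (\ref{onept}) show that on this line
\[
J(z,w)\geq\pi r^{2}\log2+\pi\omega(y)-Cr,\qquad
\omega(y)=\eta_{+}^{2}-\frac{R^{2}}{2}-\frac{|z-w|^{2}}{2}.
\]
The function $\omega$ is of class $C^{1}$, with $\omega''=0$ for $|y|<s/2$ and
$\omega''=-2$ for $|y|>s/2$. So it is concave. At both ends of the segment
$R\leq|z-w|\leq r/2$. Hence $\omega\geq-r^{2}/4$ on the whole segment.
$\blacktriangleright$

\section{The weight far from the boundary}

For a half-plane, the one-dimensional obstacle problem gives the value
$2\pi\rho^{2}$ inside. We show that deep inside an arbitrary set the weight is
at least as large, up to $O(r)$. In this section $z_{0}$ is a point with
$B(z_{0},\rho^{2})\subset K_{+}$.

\begin{lemma}
\label{comm}Let the potential $q$ vanish on $\{d_{+}\leq s\}$, $s>0$, and let
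$P=G_{q}\mu_{s}$. Then
\[
G_{q}(|\nabla q|P)(z_{0})\geq s-4\rho^{-2}P(z_{0}).
\]
\end{lemma}

\textsc{Proof.} Put $\chi=(s-d_{+})_{+}$ and
$Y=(Y_{1},Y_{2})=-G_{q}\nabla\chi$. We have $|\nabla\chi|\leq\mu_{s}$ almost
everywhere. Positivity of $G_q$, applied to the component in each direction,
gives $|Y|\leq P$. Take the divergence of $(-\Delta+q)Y=-\nabla\chi$ and use
$q\chi=0$. We obtain
\[
\chi-\dv Y=G_{q}(Y\cdot\nabla q)\leq G_{q}(|\nabla q|P).
\]
The functions $P\pm Y_{j}$ are nonnegative and harmonic in $B(z_{0},\rho^{2})$.
By Harnack's inequality $|\nabla(P\pm Y_{j})|\leq2\rho^{-2}(P\pm Y_{j})$ at
$z_{0}$. Hence $|\dv Y(z_{0})|\leq4\rho^{-2}P(z_{0})$, while $\chi(z_{0})=s$.
$\blacktriangleright$

\begin{lemma}
\label{start}If the potential $q$ vanishes in a neighborhood of
$\{d_{+}\leq\rho\}$, then $G_{q}\mu_{\rho}(z_{0})\geq\rho^{2}/2-C\rho$.
\end{lemma}

\textsc{Proof.} Choose a smooth nondecreasing function $\Theta$, zero on
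$(-\infty,0]$ and constant near $+\infty$, such that $\Theta(d_{+}-\rho)\geq q$.
Put $q_{s}=\Theta(d_{+}-s)$, $P_{s}=G_{q_{s}}\mu_{s}$ and $p(s)=P_{s}(z_{0})$.
For $s'>s$ the resolvent identity gives
\[
P_{s'}-P_{s}\geq G_{q_{s'}}\left((q_{s}-q_{s'})P_{s}\right)\geq0 .
\]
Since $-\partial_{s}q_{s}\geq|\nabla q_{s}|$, Lemma \ref{comm} yields
$p'\geq s-4\rho^{-2}p$ almost everywhere. So the nondecreasing function
$e^{4s/\rho^{2}}p(s)$ has derivative at least $s$. Therefore
$G_{q}\mu_{\rho}(z_{0})\geq p(\rho)\geq e^{-4/\rho}\rho^{2}/2$.
$\blacktriangleright$

\begin{proposition}
\label{deep}We have $u(z_{0})\geq2\pi r^{2}-Cr$.
\end{proposition}

\textsc{Proof.} Let $t_{0}=2/\rho\leq t\leq1$. By Proposition \ref{one} and
(\ref{psit}), $u_{t}>1$ on $\{d_{+}\leq\rho\}$. So both lemmas apply to
$q=2\pi\beta'(u_{t})$. Put $P=G_{q}\mu_{\rho}$ and $b=-\beta''(u_{t})\geq0$.
Differentiating (\ref{pde}) twice in $t$, we find
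\[
\partial_{t}u_{t}=2\pi P,\qquad\partial_{t}P=4\pi^{2}G_{q}(bP^{2}).
\]
Equation (\ref{pde}) also gives
$(-\Delta+q)\beta(u_{t})=b|\nabla u_{t}|^{2}+q\nu_{t}$, whence
\[
G_{q}(b|\nabla u_{t}|^{2})\leq\beta(u_{t})\leq1 .
\]
Apply $G_{q}$ to the inequality
\[
2\rho|\nabla q|P=4\pi\rho\,b|\nabla u_{t}|P
\leq4\pi^{2}bP^{2}+\rho^{2}b|\nabla u_{t}|^{2}
\]
and use Lemma \ref{comm} with $s=\rho$. For $p(t)=P(z_{0})$ this yields
$p'\geq\rho^{2}-8p/\rho$. By Lemma \ref{start},
\[
p(t)\geq e^{-8/\rho}\left(p(t_{0})+\rho^{2}(t-t_{0})\right)
\geq\rho^{2}(1/2+t)-C\rho .
\]
Thus $u(z_{0})\geq2\pi\int_{t_{0}}^{1}p\,\dd t\geq2\pi\rho^{2}-C\rho$.
$\blacktriangleright$

\section{Functions orthogonal to the Gabor system}

In this section and the next, $h$ is a unit vector orthogonal to all
$\e_{\lambda}$, $\lambda\in X$. Put $T=\tilde{V}^{2}e^{2u}$, with $\tilde{V}$
from Lemma \ref{zeros}. That lemma, (\ref{nX}) and (\ref{pde}) give
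\begin{equation}
\Delta\log T\geq4\pi\left(1_{A}+\beta(u)-1\right)
\geq4\pi\left(1_{A}-1_{\{u<1\}}\right). \label{logT}
\end{equation}
In particular, (\ref{mean}) holds for $T$.

\begin{proposition}
\label{layer}For every $L\geq1$ we have $\int_{\Gamma(L)}T\leq CL^{4}$.
\end{proposition}

\textsc{Proof.} We can write $T=|F|^{2}e^{v}$, where $F$ is entire and
$\Delta v$ is bounded. Then $\Delta T=T\Delta v+4|F'+F\partial v|^{2}e^{v}$, and
(\ref{logT}) implies
\[
\Delta T+4\pi T1_{\{u<1\}}\geq4\pi T1_{A}.
\]
The function $T$ is integrable since $u$ is bounded, and
$\int_{\{u<1\}}T\leq C$. Integrate against dilates of a smooth cutoff function
that tend to $1$. The integral of $\Delta T$ against them tends to $0$, so
Fatou's lemma gives
\[
\int_{A}T+\int_{\Phi}|\Delta T|\leq C .
\]
Let $\chi$ be the indicator of $B(0,2L)$ divided by its area. By Green's formula
$\chi\ast T-T=k\ast\Delta T$, where $k\geq0$ and $\int k=L^{2}/2$. Hence
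\[
\int_{\Phi}(\chi\ast1_{A})\,T=\int_{A}\chi\ast T\leq CL^{2}.
\]
For $\zeta\in\Gamma$ the set $A\cap B(\zeta,1)$ contains a disc of radius $1/2$,
centered at a point where $d=3/2$. So $\chi\ast1_{A}\geq cL^{-2}$ on
$\Gamma(L)$. $\blacktriangleright$

The function $g=\B h/\sigma$ is holomorphic in $D$. On $K_{+}$ we have
$\dist(\cdot,X)\leq\dist(\cdot,\Lambda)$, and therefore
$cVh\leq|g|\leq C\tilde{V}$. Propositions \ref{deep} and \ref{layer} give
\begin{equation}
\int_{\{r^{2}\leq d_{-}\leq L\}}|g|^{2}\leq L^{4}e^{-4\pi r^{2}+Cr},
\qquad L\geq r^{2}. \label{g}
\end{equation}

\begin{corollary}
\label{bulk}For any measurable set $S\subset\{d_{-}>2r^{2}\}$,
\[
\int_{S}(Vh)^{2}\leq|S|^{1/2}e^{-4\pi r^{2}+Cr}.
\]
\end{corollary}

\textsc{Proof.} Let $\chi=\min\{1,(d_{-}-r^{2})_{+}\}$. The Cauchy--Green formula
for $\chi g^{2}$ gives
\[
|g(z)|^{2}\leq\int_{\{r^{2}\leq d_{-}\leq r^{2}+1\}}
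\frac{|g(\zeta)|^{2}}{|z-\zeta|}\,\dd\zeta,\qquad z\in S .
\]
Now use $\int_{S}|z-\zeta|^{-1}\dd z\leq2(\pi|S|)^{1/2}$ and (\ref{g}).
$\blacktriangleright$

\section{Deformation of the scalar product}

Put $\varepsilon_{r}=(e/4)^{\pi r^{2}}$ and $D_{0}=\{d_{-}>3r^{2}\}$, and define
$V^{\ast}\geq0$ by $V^{\ast}(z)^{2}=\int_{B(z,2)}(Vh)^{2}$.

\begin{proposition}
\label{pair}For every $f\in L_{2}$,
\[
|\langle f|h\rangle|\leq\tau_{D}(f)+e^{Cr}\varepsilon_{r}\|f\|
+C\int_{D_{0}}V^{\ast}\,Vf .
\]
\end{proposition}

\textsc{Proof.} Take a smooth nonnegative partition of unity $\chi_{j}$,
$j\in\Lambda$, by translates of one function, with $\chi_{j}$ supported in
$B(j,1)$. Let $I$ be the set of $j$ for which $B(j,1)$ meets $D$. For $j\in I$
choose a point $k_{j}\in K_{+}$ nearest to $j$ and put $w_{j}=(j+k_{j})/2$. Note
that $|z-k_{j}|\leq r$ for $z\in B(j,1)$. Define
\[
\Psi_{j}(z)=\int_{w_{j}}^{z}\overline{\B h(w)}\,e^{-\pi z\bar{w}}\,\dd\bar{w}.
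\]
The integrand is antiholomorphic in $w$, so the path is arbitrary and
$\bar{\partial}\Psi_{j}=\overline{\B h}\,e^{-\pi|z|^{2}}$. The function
$\Psi=\sum_{I}\chi_{j}\Psi_{j}$ has compact support. Hence
$\int\B f\,\bar{\partial}\Psi=0$. Subtracting this from the integral for
$\langle f|h\rangle$, we get $|\langle f|h\rangle|\leq\int a\,Vf$, where
\[
a=e^{\pi|z|^{2}/2}\left|\Big(1-\sum_{I}\chi_{j}\Big)\overline{\B h}\,
e^{-\pi|z|^{2}}-\sum_{I}\Psi_{j}\bar{\partial}\chi_{j}\right| .
\]

After multiplication by $e^{\pi|z|^{2}/2}$, the integrand in $\Psi_{j}$ has
modulus $Vh(w)e^{\pi|z-w|^{2}/2}$. For $|z-w|\leq r$, inequality (\ref{mean})
gives
\begin{equation}
Vh(w)e^{\pi|z-w|^{2}/2}\leq CM(z)^{1/2}e^{-J(z,w)},\qquad
M(z)=\int_{B(z,2r)}T. \label{M}
\end{equation}
The set $D(2)\setminus D_{0}$ lies in $\Gamma(4r^{2})$. By Proposition
\ref{layer} the integral of $M$ over it is at most $Cr^{10}$. We estimate $a$ in
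three regions.

\textit{Outside $D$.} If $z$ lies in none of the discs $B(j,1)$, $j\in I$, then
$a=Vh$. If $z\in B(j,1)$, integrate along the segment $[w_{j},z]$. It stays
within $1/2$ of $[k_{j},z]$, so on it $|w-k_{j}|^{2}+|w-z|^{2}\leq(r+1)^{2}$. By
(\ref{onept}) we have $J(z,w)\geq\pi(\log2-1/2)r^{2}-Cr$ there, including at
$w=z$. So (\ref{M}) gives $a(z)^{2}\leq e^{Cr}\varepsilon_{r}M(z)$. Consequently
$\int_{\Phi\setminus D}a^{2}\leq1+e^{Cr}\varepsilon_{r}$, and
\[
\int_{\Phi\setminus D}a\,Vf\leq\left(1+e^{Cr}\varepsilon_{r}\right)^{1/2}
\tau_{D}(f)\leq\tau_{D}(f)+e^{Cr}\varepsilon_{r}\|f\| .
\]

\textit{In $D\setminus D_{0}$.} In $D$ we have $\sum_{I}\chi_{j}=1$. We may
therefore replace each $\Psi_{j}$ by $\Psi_{j}-\Psi_{i}$, where $i$ is a fixed
index with $z\in B(i,1)$. This difference is an integral from $w_{j}$ to
$w_{i}$. Take it along the broken line through
\[
w_{j},\quad(z+k_{j})/2,\quad(z+k_{i})/2,\quad w_{i}.
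\]
On the middle segment (\ref{twopt}) holds by Proposition \ref{two}. The other two
segments have length at most $1/2$, and there (\ref{twopt}) follows from
(\ref{onept}). Since $\log2-1/4>\log4-1$, we obtain
$a^{2}\leq e^{Cr}\varepsilon_{r}^{2}M$. This region contributes at most
$e^{Cr}\varepsilon_{r}\|f\|$.

\textit{In $D_{0}$.} We use the same differences. Now $w_{j}=j$ and $w_{i}=i$ lie
in $B(z,1)$, and (\ref{mean}) gives $a\leq CV^{\ast}$. $\blacktriangleright$

\section{The sharp certainty theorem}

\begin{theorem}
\label{main}Let $K\subset\Phi$ be a nonempty bounded set, $r\geq1$ and $D=K(r)$.
Every $f\in L_{2}$ has a representation
\[
f=\sum_{\lambda\in\Lambda\cap D}\alpha^{\lambda}\e_{\lambda}
+\sum_{\mu\in(\Lambda+\sharp)\cap(D\setminus K)}\omega^{\mu}\e_{\mu}+\phi
\]
in which
\begin{equation}
\|\phi\|\leq\tau_{D}(f)
+e^{Cr}\left((e/4)^{\pi r^{2}}+|D|^{1/4}e^{-2\pi r^{2}}\right)\|f\| .
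\label{est0}
\end{equation}
If $f\in H^{\delta}$ with $\delta\geq0$, then also
\begin{equation}
\|\phi\|\leq\tau_{D}(f)
+\exp\left(-\pi\min\{2\delta,\log4-1\}\,r^{2}+Cr\right)\|f\|_{\delta}.
\label{est}
\end{equation}
The constant $C$ is absolute.
\end{theorem}

\textsc{Proof.} Let $\phi$ be the component of $f$ orthogonal to all
$\e_{\lambda}$, $\lambda\in X$. Since $\|\phi\|\leq\|f\|\leq\|f\|_{\delta}$, we
may assume that $r$ is large and $\phi\neq0$. Put $h=\phi/\|\phi\|$. Then
$\|\phi\|=\langle f|h\rangle$, and it suffices to estimate the last term in
Proposition \ref{pair}. Apply Corollary \ref{bulk} to the translates of a set
$S\subset D_{0}$ by vectors of length less than $2$. Together with $\|h\|=1$
this gives
\begin{equation}
\int_{S}(V^{\ast})^{2}\leq\min\left\{C,\ e^{Cr}|S|^{1/2}/R\right\},\qquad
R=e^{4\pi r^{2}}. \label{S}
\end{equation}
The choice $S=D_{0}$ proves (\ref{est0}).

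Let $0\leq\delta\leq1$. We claim that
\[
\int_{D_{0}}\frac{V^{\ast}(z)^{2}}{|z|^{\delta}+1}\,\dd z\leq e^{Cr}R^{-\delta}.
\]
By (\ref{S}) the region $|z|\geq R$ contributes at most $CR^{-\delta}$, and the
unit disc at most $e^{Cr}/R$. The rest is covered by $O(r^{2})$ annuli
$t/2\leq|z|<t$ with $1\leq t\leq R$. Each contributes at most
$e^{Cr}t^{1-\delta}/R\leq e^{Cr}R^{-\delta}$. This proves the claim. The
Cauchy--Schwarz inequality now bounds $\int_{D_{0}}V^{\ast}\,Vf$ by
$e^{-2\pi\delta r^{2}+Cr}\|f\|_{\delta}$, and (\ref{est}) follows. For
$\delta>1$ use $\|f\|_{1}\leq\sqrt{2}\|f\|_{\delta}$. $\blacktriangleright$

\section{Lower bounds}

The rate $(e/4)^{\pi r^{2}}$ cannot be improved even if the coherent states are
replaced by the same number of arbitrary functions. This follows from the
computation for the disc in \cite{Da}.

\begin{proposition}
\label{small}Let $K=B(0,1)$ and $D=K(r)$. Let $E\subset L_{2}$ be a subspace of
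dimension at most $2\pi(r+3)^{2}$, for instance the span of $\e_{\lambda}$,
$\lambda\in X$. There is a unit vector $f$ such that
$\|f\|_{\delta}\leq C_{\delta}r^{\delta/2}$ for all $\delta\geq0$ and
\[
\dist(f,E)-\tau_{D}(f)\geq e^{-Cr}(e/4)^{\pi r^{2}}.
\]
\end{proposition}

\textsc{Proof.} Let $N$ be the integer part of $2\pi(r+3)^{2}$. Choose a unit
vector $f\perp E$ such that $\B f$ is a polynomial of degree at most $N$.
Monomials are orthogonal for every radial weight, and computing their moments
gives the bound for $\|f\|_{\delta}$. The share of $D$ in the squared norm of
$z^{n}$ is $e^{-|D|}\sum_{k>n}|D|^{k}/k!$. Since $N=2|D|+O(r)$ and
$|D|=\pi(r+1)^{2}$, Stirling's formula yields
\[
2(1-\tau_{D}(f))\geq1-\tau_{D}(f)^{2}\geq e^{-|D|}\frac{|D|^{N+1}}{(N+1)!}
\geq e^{-Cr}(e/4)^{\pi r^{2}}.\ \blacktriangleright
\]

\begin{proposition}
\label{large}Let $K=B(0,R)$ with $R\geq r^{2}$, let $D=K(r)$, and let $E$ be the
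span of $\e_{\lambda}$, $\lambda\in X$. There is a unit vector $f$ such that
$\|f\|_{\delta}\leq C_{\delta}R^{\delta/2}$ for all $\delta\geq0$ and
\[
\dist(f,E)-\tau_{D}(f)\geq c\min\left\{1,\ R^{1/2}e^{-2\pi r^{2}-Cr}\right\}.
\]
\end{proposition}

\textsc{Proof.} Choose $R_{1}\in[R-3,R-2]$ and $R_{2}\in[R+r+2,R+r+3]$ so that
$\pi R_{1}^{2}$ and $\pi R_{2}^{2}$ are integers. Put
$n=2\cdot1_{B(0,R_{2})}-1_{B(0,R_{1})}$. The function $n-n_{X}$ takes values in
$[0,2]$ and is supported in the two annuli
\[
R_{1}\leq|z|\leq R+1,\qquad R+r-1\leq|z|\leq R_{2}.
\]
In each of them it is at least $1$ on a subannulus of width $1$. Its masses there
are the integers
\[
\#\left((\Lambda+\sharp)\cap K\right)-\pi R_{1}^{2},\qquad
2\pi R_{2}^{2}-\#\left((\Lambda\cup(\Lambda+\sharp))\cap D\right).
\]

We replace this measure by atoms, in the usual way \cite{Yu}. Cut each annulus by
rays into pieces of mass $1$. The pieces have bounded diameters, and a disc of
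radius $t\geq1$ meets at most $Ct$ of them. Let $Y$ be the family of their
centers of mass. For $y\in Y$, the difference between $\log|z-y|$ and the
logarithmic potential of its piece is bounded above. It is $O(|z-y|^{-2})$ for
$|z-y|\geq C$. So the sum $\ell$ of these differences satisfies $\ell\leq C$ in
$\Phi$ and $\ell\geq-C$ in $B(0,R/2)$.

Let $\B h$ be a suitable constant multiple of
$\prod_{X}(z-x)\prod_{Y}(z-y)$. Then $h\perp E$ and $Vh=\exp(v+\ell_{X}+\ell)$,
where $v$ is radial, vanishes in $B(0,R_{1})$ and satisfies $\Delta v=2\pi(n-1)$.
Put $l=R_{2}-R_{1}\leq r+6$ and $R_{3}^{2}=2R_{2}^{2}-R_{1}^{2}$. For
$s=|z|\geq R_{1}$ we have
\[
sv'(s)=\pi\min\{s^{2}-R_{1}^{2},\ R_{3}^{2}-s^{2}\}.
\]
Thus $v''\leq2\pi$ on $(R_{1},R_{2})$ and $v''\leq-2\pi$ on $(R_{2},R_{3})$,
while $v'\leq-\pi(s-R_{3})$ for $s>R_3$. It follows that $R_{3}\leq R_{1}+2l$ and
$v\leq2\pi l^{2}-\pi(s-R_{3})_{+}^{2}/2$. By Lemma \ref{zeros},
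\[
\|h\|^{2}\leq CR^{2}+CRre^{4\pi l^{2}},\qquad
b^{2}:=\int_{B(0,R/2)}(Vh)^{2}\geq cR^{2}.
\]
So $\epsilon=b/\|h\|$ is at least $c\min\{1,R^{1/2}e^{-2\pi r^{2}-Cr}\}$.

Set $f_{0}=\int_{B(0,R/2)}\langle h|\e_{z}\rangle\e_{z}\,\dd z$ and
$f=f_{0}/\|f_{0}\|$. We have $\langle f_{0}|h\rangle=b^{2}$ and
$\epsilon b\leq\|f_{0}\|\leq b$. Hence $\dist(f,E)\geq\epsilon$, and
\[
Vf(z)\leq C\epsilon^{-1}Re^{-\pi|z|^{2}/8},\qquad|z|\geq R .
\]
Since $\epsilon\geq e^{-CR}$ and $R$ is large, this gives
$\tau_{D}(f)\leq\epsilon/2$ and $\|f\|_{\delta}\leq C_{\delta}R^{\delta/2}$.
$\blacktriangleright$

\begin{corollary}
\label{exact}Let $\mathcal{E}_{\delta}(r)$ be the least number such that the bound
$\|\phi\|\leq\tau_{D}(f)+\mathcal{E}_{\delta}(r)\|f\|_{\delta}$ can be achieved in
Theorem \ref{main} for all bounded domains $K$ and all $f\in H^{\delta}$. For each
$\delta\geq0$,
\[
\log\mathcal{E}_{\delta}(r)=-\pi\min\{2\delta,\log4-1\}\,r^{2}+O(r),
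\qquad r\rightarrow\infty .
\]
Moreover, $\mathcal{E}_{0}(r)\geq c$ for all large $r$.
\end{corollary}

\textsc{Proof.} Combine (\ref{est}), Proposition \ref{small} and Proposition
\ref{large} with $R=e^{4\pi r^{2}}$. For the last statement let
$R\rightarrow\infty$. $\blacktriangleright$

\textbf{Remark.} The same two propositions show that both terms in the bracket
in (\ref{est0}) are sharp up to a factor $e^{O(r)}$, as long as they are less
than $1$.

\section{Removing the smoothness condition}

By Proposition \ref{large}, a bound for all $f\in L_{2}$ that is uniform in $K$
requires more points than $X$ has. Let $m$ be the largest number of sharp points
of $D\setminus K$ with mutual distances at least $\exp(2r^{2})$. In particular,
$m$ does not exceed the number of sharp points in $X$.

\begin{theorem}
\label{ltwo}Let $K$, $r$ and $D$ be as in Theorem \ref{main}. There is a set $X'$
of at most $Cm$ sharp points of $D$ such that every $f\in L_{2}$ has a
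representation
\[
f=\sum_{\lambda\in X\cup X'}\alpha^{\lambda}\e_{\lambda}+\phi,\qquad
\|\phi\|\leq\tau_{D}(f)+e^{Cr}(e/4)^{\pi r^{2}}\|f\| .
\]
The constant $C$ is absolute.
\end{theorem}

\begin{lemma}
\label{net}Let $L=2\exp(2r^{2})$. There is a set $X'$ of at most $Cm$ sharp points
of $K_{+}$ such that each function $g$ holomorphic in $D$ and vanishing on $X'$
satisfies
\[
\int_{\{d_{-}\geq4L\}}|g|^{2}\leq\int_{\{2L\leq d_{-}<4L\}}|g|^{2}.
\]
\end{lemma}

\textsc{Proof of Lemma.} Put $L_{k}=2^{k}L$. Let $Z_{0}$ be a maximal
$L$-separated subset of $\Gamma$, and let $Z_{k}$ be a maximal $L_{k}$-separated
subset of $Z_{k-1}$. Each point of $\Gamma$ is at distance less than $2L_{k}$
from $Z_{k}$. It is also within $1$ of a sharp point of $D\setminus K$, so
$\#Z_{0}\leq m$. The Whitney pieces
\[
\Pi(z,k)=\{4L_{k}\leq d_{-}<8L_{k}\}\cap B(z,10L_{k}),\qquad z\in Z_{k},\ k\geq0,
\]
cover $\{d_{-}\geq4L\}$. Their $2L_{k}$-neighborhoods $\Pi^{\ast}(z,k)$ lie in
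$\{d_{-}\geq2L\}$ and have bounded overlap.

Call a pair $(z,k)$ \textit{idle} if $k\geq3$ and
$Z_{k-3}\cap B(z,100L_{k})=\{z\}$, and \textit{active} otherwise. If $(z,k)$ is
active and $k\geq3$, then $Z_{k-3}\cap B(z,100L_{k})$ contains a point $z'\neq z$.
One of $z,z'$ is not in $Z_{k+7}$, and we assign the pair to that point. A given
point lies in $Z_{k-3}\setminus Z_{k+7}$ for at most ten values of $k$, and for
each of them it receives at most $C$ pairs. So there are at most $Cm$ active
pairs.

If $(z,k)$ is idle, then $z\in Z_{k+1}$, and $\Gamma$ misses the annulus
$L_{k}/4\leq|\zeta-z|<99L_{k}$. Consider a maximal run of idle pairs $(z,k)$,
$i<k<j\leq\infty$. Then $\Gamma$ misses the annulus
$L_{i}/2\leq|\zeta-z|<49L_{j}$, and the pieces of the run lie in its subannulus
\[
\mathcal{A}=\{5L_{i}<|\zeta-z|<7L_{j}\}.
\]
Suppose these pieces are not all empty. Then the larger annulus lies in $K_{+}$.
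Hence $j<\infty$, the pairs $(z,i)$ and $(z,j)$ are active, and $\Pi(z,k)$
contains the ring $5L_{k}<|\zeta-z|<7L_{k}$ for $k=i,j$. Let $N^{2}$ be the
integral of $|g|^{2}$ over these two rings. Put in $X'$ one sharp point
$\zeta_{0}$ with $|\zeta_{0}-z|$ within $1$ of $6(L_{i}L_{j})^{1/2}$.

Write the Laurent series in $\mathcal{A}$ as $g=g_{+}+b/(\zeta-z)+g_{-}$, where
$g_{+}$ contains the powers $\geq0$ and $g_{-}$ the powers $\leq-2$. Orthogonality
of the powers gives
\[
\int_{|\zeta-z|<7L_{j}}|g_{+}|^{2}+\int_{|\zeta-z|>5L_{i}}|g_{-}|^{2}\leq CN^{2}.
\]
Hence $|g_{+}(\zeta_{0})|\leq CN/L_{j}$ and
$|g_{-}(\zeta_{0})|\leq CNL_{i}/|\zeta_{0}-z|^{2}\leq CN/L_{j}$. Since
$g(\zeta_{0})=0$, we get $|b|^{2}\leq CN^{2}L_{i}/L_{j}$. Therefore
\[
\int_{\mathcal{A}}|g|^{2}\leq CN^{2}+C|b|^{2}\log(L_{j}/L_{i})\leq CN^{2}.
\]
Each active pair is an end of at most two runs. So at most $Cm$ points have been
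used, and
\[
\int_{\{d_{-}\geq4L\}}|g|^{2}\leq C\sum_{\text{active}}\int_{\Pi(z,k)}|g|^{2}.
\]

Finally let $\epsilon>0$ be a small absolute constant; we have $\epsilon L\geq10$
since $r$ is large. For each active pair add to $X'$ at most $C\epsilon^{-2}$
sharp points of $K_+$, so that every point of $\Pi(z,k)$ is within
$\epsilon L_{k}$ of one of them. Cauchy's estimate for $g'$ gives
$\int_{\Pi(z,k)}|g|^{2}\leq C\epsilon^{2}\int_{\Pi^{\ast}(z,k)}|g|^{2}$. Summing,
we obtain
\[
\int_{\{d_{-}\geq4L\}}|g|^{2}\leq C\epsilon^{2}\int_{\{d_{-}\geq2L\}}|g|^{2}.
\]
It remains to choose $\epsilon$ with $C\epsilon^{2}\leq1/2$.
$\blacktriangleright$

\textsc{Proof of Theorem.} As before we may assume that $r$ is large. Let $\phi$
be the component of $f$ orthogonal to all $\e_{\lambda}$, $\lambda\in X\cup X'$.
If $\phi\neq0$, put $h=\phi/\|\phi\|$. The function $g=\B h/\sigma$ vanishes on
$X'$. By Lemma \ref{net} and (\ref{g}),
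\[
\int_{D_{0}}(V^{\ast})^{2}\leq C\int_{\{d_{-}\geq r^{2}\}}|g|^{2}
\leq C\int_{\{r^{2}\leq d_{-}\leq4L\}}|g|^{2}\leq e^{-(4\pi-8)r^{2}+Cr}.
\]
Since $2\pi-4>\pi(\log4-1)$, Proposition \ref{pair} gives the result.
$\blacktriangleright$

\textbf{Remark.} For $K=B(0,1)$ we have $m=1$, so Proposition \ref{small} shows
that the rate in Theorem \ref{ltwo} is sharp as well. For convex $K$ the total
number of coherent states is $|D|+O(r\,|\partial D|)$, where $|\partial D|$ is the
perimeter.

\begin{thebibliography}{99}

\bibitem{BO} B. Berndtsson, J. Ortega-Cerd\`{a}, On interpolation and sampling in
Hilbert spaces of analytic functions, J. Reine Angew. Math. 464 (1995), 109--128.

\bibitem{BHKM} A. Borichev, A. Hartmann, K. Kellay, X. Massaneda, Geometric
conditions for multiple sampling and interpolation in the Fock space,
arXiv:1508.03932.

\bibitem{CI} T. Chaumont-Frelet, M. Ingremeau, Decay of coefficients and
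approximation rates in Gabor Gaussian frames, arXiv:2208.04853.

\bibitem{Da} I. Daubechies, Time-frequency localization operators: a geometric
phase space approach, IEEE Trans. Inform. Theory 34 (1988), 605--612.

\bibitem{DV} M. D\"{o}rfler, G. A. Velasco, Sampling time-frequency localized
functions and constructing localized time-frequency frames, arXiv:1507.07291.

\bibitem{Gr} K. Gr\"{o}chenig, Foundations of Time-Frequency Analysis,
Birkh\"{a}user, 2001.

\bibitem{GS} B. Gustafsson, M. Sakai, Properties of some balayage operators, with
applications to quadrature domains and moving boundary problems, Nonlinear Anal.
22 (1994), 1221--1245.

\bibitem{Ku} A. Kulikov, Sharp estimates for eigenvalues of localization operators
before the plunge region, arXiv:2603.07407.

\bibitem{LP} H. J. Landau, H. O. Pollak, Prolate spheroidal wave functions, Fourier
analysis and uncertainty III, Bell System Tech. J. 41 (1962), 1295--1336.

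\bibitem{MRSV} F. Marceca, J. L. Romero, M. Speckbacher, L. Valentini, Spectral
deviation of concentration operators on reproducing kernel Hilbert spaces,
arXiv:2603.10813.

\bibitem{Pa} V. P. Palamodov, Relaxed Gabor expansion at critical density and a
`certainty principle', arXiv:math/0508071.

\bibitem{Sj} J. Sj\"{o}strand, Singularit\'{e}s analytiques microlocales,
Ast\'{e}risque 95 (1982).

\bibitem{Yu} R. S. Yulmukhametov, Approximation of subharmonic functions, Anal.
Math. 11 (1985), 257--282.

\bibitem{Zh} K. Zhu, Analysis on Fock Spaces, Springer, 2012.

\end{thebibliography}

\end{document}
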